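\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RRA{\mathsf{RRA}}
\newcommand\CRA{\mathsf{CRA}}
\newcommand\K{\mathsf{K}}
\newcommand\f[1]{\mathfrak{#1}}
\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\CF{\mathfrak C[\mathcal F]}
\newcommand\ident{1\textnormal{\rq}}
\newcommand\conv{^{\scriptscriptstyle\smile}}
\newcommand\vp{\varphi}
\DeclareMathOperator\supp{supp}

\begin{document}

\title{The variety of coset relation algebras: a proof by counting atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Givant and Andr\'eka proved that the coset relation algebras form a
variety, and that no class between the representable relation algebras
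and this variety can be axiomatized by finitely many sentences, or by
universal sentences in finitely many variables. Their proof rests on the
representation theorem for measurable relation algebras, on the
Bruck--Ryser theorem, and on the work of Monk and J\'onsson on Lyndon
algebras.

The present paper gives a short proof that needs none of these. The
first assertion is obtained by taking ultraproducts of the underlying
systems of groups. The second is obtained by counting atoms: the algebra
$\f L(p,n)$ of Alm, Hirsch, and Maddux can be a coset relation algebra
only if $n\le p^4$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{giv1}, Givant built algebras of binary relations out of systems
of groups and isomorphisms between their quotients. Andr\'eka and Givant
\cite{ag} then modified the composition in these algebras by means of a
system of cosets. The resulting \emph{full coset relation algebras} need
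not be representable. By the representation theorem of \cite{ga}, they
are, up to isomorphism, exactly the complete, atomic, measurable relation
algebras. Write $\CRA$ for the class of algebras that embed into them, and
$\RRA$ for the class of representable relation algebras. Our subject is
the following result of Givant and Andr\'eka \cite{var}, which extends
theorems on $\RRA$ due to Tarski \cite{t55}, Monk \cite{mo64}, and
J\'onsson \cite{j91}.

\begin{main}
The class $\CRA$ is a variety that includes $\RRA$. No class $\K$ with
\[\RRA\subseteq\K\subseteq\CRA\]
is axiomatizable by finitely many first-order sentences, or by a set of
universal sentences that uses only finitely many variables.
\end{main}

In \cite{var}, the first assertion is derived from the representation
theorem of \cite{ga}, which supplies an elementary class whose
subalgebras make up $\CRA$. For the second, it is shown there that the
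presence of a Lyndon algebra inside a full coset relation algebra forces
the normal subgroups of the system to be trivial. The J\'onsson--Tarski
theorem on functional atoms then makes the Lyndon algebra representable,
and the proof concludes with the Bruck--Ryser theorem and the arguments
of Monk and J\'onsson.

We work directly from the definition. A system of groups, isomorphisms,
and cosets is itself a first-order structure, so one can take ultraproducts
of such systems, and measurability need not be considered at all
(Section~\ref{S:var}). For the second assertion, two applications of the
pigeonhole principle exclude certain finite algebras from $\CRA$
(Section~\ref{S:fin}). No representation of a coset relation algebra has
to be found, and no theorem on the non-existence of planes is involved.
Apart from elementary facts about groups and relation algebras, we assume
only Birkhoff's variety theorem, \L o\'s's theorem, and compactness.

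Several ingredients are borrowed. Section~\ref{S:var} applies a known
method for complex algebras (see Goldblatt \cite{go89} and Givant
\cite{giv99}), with an ultrafilter argument familiar from J\'onsson's lemma
\cite{j67}. The closest earlier work to Section~\ref{S:fin} is that of
Alm, Hirsch, and Maddux \cite{ahm}. The algebras $\f L(p,n)$, which
extend those of Lyndon \cite{l61}, are theirs, and so is the random
representation in Lemma~\ref{L:rep}. They also counted the points on a
line in a representation of $\f L(p,n)$. What is added here is that this
count can be made with abstract atoms in place of points
(Lemma~\ref{L:count}), and that it then bounds $n$ in every coset relation
algebra (Theorem~\ref{T:bound}). The plan of using algebras whose
subalgebras with few generators are representable is J\'onsson's
\cite{j91}. General background on relation algebras can be found in
\cite{giv18,hh02}.

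\section{Semi-frames and coset relation algebras}\label{S:def}

We recall the construction of \cite[Sections 2 and 3]{ag}, naming cosets
by representatives. Let $\langle G_x:x\in I\rangle$ be pairwise disjoint
groups with identity elements $e_x$ and union $U$, and let $\E$ be an
equivalence relation on $I$. Indices that occur together in a subscript
are always assumed to be $\E$-equivalent. Suppose given isomorphisms of
quotient groups
\[\vp_{xy}:G_x/H_{xy}\longrightarrow G_y/K_{xy},\]
and cosets $C_{xyz}$ of the normal subgroups $H_{xy}H_{xz}$ of $G_x$. For
$g\in G_x$ write $\vp_{xy}[g]$ for the coset $\vp_{xy}(gH_{xy})$, and for
$X\subseteq G_x$ put $\vp_{xy}[X]=\bigcup_{g\in X}\vp_{xy}[g]$. The triple
$\F=(G,\vp,C)$ is a \emph{semi-frame} if the following conditions hold.
\begin{enumerate}
\item[(i)] $\vp_{xx}[g]=\{g\}$ for all $g\in G_x$; in particular,
$H_{xx}=\{e_x\}$.
\item[(ii)] $\vp_{yx}=\vp_{xy}^{-1}$.
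\item[(iii)] $\vp_{xy}[H_{xy}H_{xz}]=K_{xy}H_{yz}$.
\item[(iv)] $\vp_{yz}[\vp_{xy}[gH_{xy}H_{xz}]]
=\vp_{xz}[C_{xyz}^{-1}\,g\,C_{xyz}]$ for all $g\in G_x$.
\end{enumerate}

For $g\in G_x$, put
\[R_{xy,g}=\{(u,v):u\in G_x\text{ and }v\in\vp_{xy}[ug]\}.\]
These relations, one for each coset $gH_{xy}$, partition $G_x\times G_y$.
They are therefore the atoms of a complete Boolean set algebra with unit
$\bigcup\{G_x\times G_y:(x,y)\in\E\}$. We say that the atom $R_{xy,g}$
\emph{starts} at $x$ and \emph{ends} at $y$. By (i), $R_{xx,e_x}$ is the
identity relation on $G_x$. By (ii), the converse of $R_{xy,g}$ is
$R_{yx,h}$, where $h\in\vp_{xy}[g^{-1}]$. Multiply atoms by the rule
\begin{equation}\label{Eq:mult}
R_{xy,g}\,;R_{yz,h}=\bigcup\{R_{xz,k}:k\in g\,\vp_{yx}[h]\,C_{xyz}\},
\end{equation}
letting the product be empty if the second atom does not start where the
first ends, and extend the operation so that it distributes over all
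unions. This is the operation $\otimes$ of \cite{ag,var}: the coset
$\vp_{xy}^{-1}[\vp_{xy}[g]\,hH_{yz}]\,C_{xyz}$ used there equals the one in
\eqref{Eq:mult}, by (ii) and (iii). Let $\CF$ be the Boolean algebra
above, equipped with this multiplication, with relational converse, and
with the identity relation on $U$ as $\ident$.

\begin{df}
A \emph{full coset relation algebra} is an algebra $\CF$, with $\F$ a
semi-frame, that satisfies the relation algebra axioms. The class $\CRA$
of \emph{coset relation algebras} consists of the isomorphic copies of
subalgebras of such algebras.
\end{df}

The ``coset conditions'' of \cite{ag} restate the relation algebra axioms
in terms of the $C_{xyz}$; their explicit form will not be needed. The
empty index set is allowed, and gives the one-element algebra. If all the
groups are trivial, then $\CF$ is a copy of the algebra of all
subrelations of $\E$ under ordinary composition. Hence
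$\RRA\subseteq\CRA$.

\begin{lm}[Product Lemma]\label{L:prod}
Let $r\subseteq G_x\times G_y$ and $s\subseteq G_y\times G_z$ be atoms of
$\CF$.
\begin{enumerate}
\item[(a)] $r;s$ is a non-empty subset of $G_x\times G_z$, and it is an
atom if $x=y$.
\item[(b)] $(G_x\times G_y);s=r;(G_y\times G_z)=G_x\times G_z$.
\end{enumerate}
\end{lm}

\begin{proof}
The set $g\,\vp_{yx}[h]\,C_{xyz}$ in \eqref{Eq:mult} is a coset of
$H_{xy}H_{xz}$, and this subgroup is $H_{xz}$ when $x=y$. This gives (a).
As $g$ runs through $G_x$ with $h$ fixed, or $h$ runs through $G_y$ with
$g$ fixed, these cosets cover $G_x$. This gives (b).
\end{proof}

\section{$\CRA$ is a variety}\label{S:var}

\begin{lm}[Ultraproduct Lemma]\label{L:ultra}
Every ultraproduct $\prod_j\f C[\F_j]/D$ of non-trivial full coset relation
algebras belongs to $\CRA$.
\end{lm}

\begin{proof}
Regard a semi-frame as a structure with two sorts, $I$ and $U$, and the
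five relations
\[(x,y)\in\E,\qquad g\in G_x,\qquad gh=k,\qquad h\in\vp_{xy}[g],\qquad
g\in C_{xyz}.\]
These structures form an elementary class. Indeed, a subset of
$G_x\times G_y$ has the form $\{(g,h):h\in\vp_{xy}[g]\}$ for a quotient
isomorphism $\vp_{xy}$ exactly when it is a subgroup that projects onto both
factors (Goursat's lemma). The subgroups
$H_{xy}=\{g:e_y\in\vp_{xy}[g]\}$ and $K_{xy}=\vp_{xy}[e_x]$ are definable,
so the remaining requirements are first-order as they stand. By \L o\'s's
theorem, $\F=\prod_j\F_j/D$ is a semi-frame.

The statement $(u,v)\in R_{xy,g}$ is first-order. So, for additional
binary relation symbols $S$ and $T$, are the statements ``$S$ is a union
of atoms'' and, by \eqref{Eq:mult}, ``$(u,v)\in S;T$''. The same clearly
holds for the other operations. Apply \L o\'s's theorem to the expanded
structures $(\F_j,S_j,T_j)$. It shows that the map sending
$\langle S_j\rangle_j/D$ to the ultraproduct of the relations $S_j$ is an
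embedding of $\prod_j\f C[\F_j]/D$ into $\CF$.

It remains to see that $\CF$ is a relation algebra. The Boolean and
distributive laws hold by construction. By complete distributivity, the
associative, identity, involution, and cycle laws need only be checked on
atoms. Since atoms are named by triples $(x,y,g)$, these laws for atoms
are first-order sentences about the semi-frame. They hold in each $\F_j$,
and hence in $\F$.
\end{proof}

\begin{theorem}\label{T:var}
$\CRA$ is a variety.
\end{theorem}

\begin{proof}
By Birkhoff's theorem, it suffices to prove closure under subalgebras,
direct products, and homomorphic images. The first is immediate. The
second holds because the algebra of a disjoint union of semi-frames is
isomorphic to the direct product of their algebras: every operation acts
on each part separately.

Now let $\psi$ be a homomorphism from $\f A\in\CRA$ onto $\f B$. A
semi-frame is the disjoint union of its restrictions to the $\E$-classes.
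We may therefore assume that $\f A$ is a subalgebra of
$\prod_{j\in J}\f C_j$, where each $\f C_j$ is a full coset relation algebra
with a single $\E$-class. By Lemma~\ref{L:prod}(b), every non-zero $r$ in
$\f C_j$ satisfies $1;r;1=1$. For $a$ in $\f A$, put
$\supp a=\{j\in J:a_j\ne0\}$.

Fix $b$ with $\psi(b)\neq0$, and consider the sets
\[\supp b\setminus\supp a\qquad\text{with }\psi(a)=0.\]
None of them is empty, for otherwise $b\le1;a;1$ and $\psi(b)=0$. They are
closed under finite intersections, because the kernel of $\psi$ is closed
under sums. So they all belong to some ultrafilter $D_b$ on $J$. The
natural homomorphism from $\f A$ to $\prod_j\f C_j/D_b$ sends the kernel
of $\psi$ to $0$, and does not send $b$ to $0$. It thus induces a
homomorphism on $\f B$ that does not send $\psi(b)$ to $0$. As $b$ varies,
these homomorphisms together embed $\f B$ into a direct product of
ultraproducts of the $\f C_j$. By Lemma~\ref{L:ultra}, $\f B$ is in $\CRA$.
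\end{proof}

If only semi-frames with trivial groups are admitted throughout, the same
proof yields Tarski's theorem \cite{t55} that $\RRA$ is a variety.

\section{$\CRA$ has no finite axiomatization}\label{S:fin}

We use the following finite algebras from \cite{ahm}. For $p\ge3$ and
$n\ge1$, the atoms of $\f L(p,n)$ are
\[\ident,\qquad a_0,\dots,a_p,\qquad t_1,\dots,t_n.\]
Put $a=a_0+\dots+a_p$ and $t=t_1+\dots+t_n$. Every element is its own
converse, and $\ident$ is the identity element. Relative multiplication is
commutative and distributes over sums, and for $i\ne j$ and $k\ne l$ it is
given by
\begin{gather}
a_i;a_i=\ident+a_i,\qquad a_i;a_j=a\cdot-(a_i+a_j),\label{Eq:a}\\
a_i;t_k=t,\qquad t_k;t_k=\ident+a,\qquad t_k;t_l=a.\label{Eq:t}
\end{gather}
The plan is to show that $\f L(p,n)$ is outside $\CRA$ when $n$ is large
compared with $p$, that it is representable when $p$ is a prime that is
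large compared with $n$, and that a few generators can distinguish only a
few of the $t_k$.

Say that $r$ \emph{meets} $s$ if $r\cdot s\ne0$. The \emph{cycle law}, valid
in every relation algebra, states that
\[r;s\text{ meets }q\quad\Longleftrightarrow\quad
r\conv;q\text{ meets }s\quad\Longleftrightarrow\quad
q;s\conv\text{ meets }r.\]

Until the end of the proof of Theorem~\ref{T:bound}, suppose that
$\f L(p,n)$ is a subalgebra of a full coset relation algebra $\CF$, and let
``atom'' mean an atom of $\CF$. If $c$ is one of the $a_i$ or $t_k$, and
$x\in I$, then $R_{xx,e_x}\le\ident\le c;c$. Consequently, some atom below
$c$ starts at $x$, and some atom below $c$ ends at $x$.

\begin{lm}[Counting Lemma]\label{L:count}
For each $x\in I$, at most $p^2$ atoms below $\ident+a$ start at $x$.
\end{lm}

\begin{proof}
Exactly one atom below $\ident$ starts at $x$, and $p^2=1+(p+1)(p-1)$. So it
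suffices to show, for each $i$, that at most $p-1$ atoms below $a_i$ start
at $x$.

Choose $j\ne i$ and an atom $b\le a_j$ that ends at $x$. If an atom
$r\le a_i$ starts at $x$, then $0\ne b;r\le a_j;a_i$, by
Lemma~\ref{L:prod}(a). Hence $b;r$ meets $a_k$ for one of the $p-1$ indices
$k\ne i,j$. We show that $k$ determines $r$.

Suppose that $s\le a_i$ is an atom for which $b;s$ also meets $a_k$. Since
$b$ is an atom and $b;r$ meets $a_k$, the cycle law gives
$b\le a_k;r\conv$. Therefore $a_k;(r\conv;s)$ is above $b;s$, and so meets
$a_k$. By the cycle law, $r\conv;s$ meets $a_k;a_k=\ident+a_k$. But
$r\conv;s\le a_i;a_i=\ident+a_i$, so $r\conv;s$ meets $\ident$. By the cycle
law once more, $r$ meets $s$, and hence $r=s$.
\end{proof}

\begin{theorem}\label{T:bound}
If $\f L(p,n)$ is in $\CRA$, then $n\le p^4$.
\end{theorem}

\begin{proof}
Fix $x\in I$. For each $k=1,\dots,n$, choose an atom $s_k\le t_k$ that starts
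at $x$, and let $y_k$ be its end. These $n$ atoms are distinct.

By Lemma~\ref{L:prod}(a), there is an atom from $y_1$ to $y_k$ below
$s_1\conv;s_k\le t_1;t_k\le\ident+a$. The Counting Lemma, applied at $y_1$,
shows that the $y_k$ take at most $p^2$ values.

Now fix $k$, and suppose that $y_l=y_k$. By Lemma~\ref{L:prod}(b), we have
$s_l\le r;s_k$ for some atom $r\subseteq G_x\times G_x$, and
Lemma~\ref{L:prod}(a) gives $s_l=r;s_k$. Thus $r$ determines $l$. By the
cycle law, $r\le s_l;s_k\conv\le t_l;t_k\le\ident+a$. The Counting Lemma,
applied at $x$, leaves at most $p^2$ possibilities for $r$. So each value
is taken at most $p^2$ times, and $n\le p^4$.
\end{proof}

The next lemma is due to Alm, Hirsch, and Maddux \cite{ahm}. We include
their argument, which is brief when no explicit bound on $p$ is wanted.

\begin{lm}\label{L:rep}
For fixed $n$, the algebra $\f L(p,n)$ is representable for all sufficiently
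large primes $p$.
\end{lm}

\begin{proof}
Take as base set two disjoint copies of the affine plane over the field
with $p\ge3$ elements, and number the directions $0,\dots,p$. Interpret
$a_i$ as the set of pairs of distinct points that lie in the same copy, on
a line of direction $i$. The equations \eqref{Eq:a} hold, because a line
has at least three points and two lines of different directions in a plane
have exactly one common point.

Color the edges between the two copies with $1,\dots,n$, uniformly and
independently at random. Interpret $t_k$ as the symmetric relation formed
by the edges of color $k$. In \eqref{Eq:t}, the inclusions from left to
right hold for every coloring. The reverse inclusions follow from the two
requirements below.
\begin{enumerate}
\item For all $u,v$ in different copies and all $i,k$, there is a $w$ with
$(u,w)\in a_i$ and $(w,v)\in t_k$.
\item For all distinct $u,v$ in the same copy and all $k,l$, equal or not,
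there is a $w$ with $(u,w)\in t_k$ and $(w,v)\in t_l$.
\end{enumerate}
Note that (2) puts every point on an edge of every color, which gives
$\ident\le t_k;t_k$, and that $t_k;a_i=t$ follows from $a_i;t_k=t$ by taking
converses.

Different candidates $w$ involve different edges. So an instance of (1)
fails with probability $(1-1/n)^{p-1}$, and an instance of (2) with
probability $(1-1/n^2)^{p^2}$. The number of instances is bounded by a
polynomial in $p$. For large $p$, some coloring therefore satisfies all of
them. The identity relation and the relations $a_i$ and $t_k$ are then
non-empty and symmetric, they partition the square of the base set, and
they compose as prescribed. Their unions form a representation.
\end{proof}

The last lemma is the usual argument for split atoms (compare Andr\'eka
\cite{an97}).

\begin{lm}\label{L:merge}
A subalgebra of $\f L(p,n)$ generated by $m$ elements is embeddable into
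$\f L(p,n')$ for some $n'$ with $1\le n'\le2^m$.
\end{lm}

\begin{proof}
Put $t_k$ and $t_l$ in the same class if they are below the same
generators. There are $n'\le2^m$ classes, and their sums satisfy
\eqref{Eq:t} in place of the $t_k$. Together with $\ident,a_0,\dots,a_p$,
these sums are therefore the atoms of a subalgebra isomorphic to
$\f L(p,n')$. This subalgebra contains the generators.
\end{proof}

As usual, a universal sentence is the universal closure of a
quantifier-free formula. The following theorem, together with
Theorem~\ref{T:var}, completes the proof of the Main Theorem.

\begin{theorem}\label{T:fin}
Let $\RRA\subseteq\K\subseteq\CRA$. Then $\K$ is axiomatizable neither by a
set of universal sentences in finitely many variables, nor by a finite set
of first-order sentences.
\end{theorem}

\begin{proof}
Given $m$, use Lemma~\ref{L:rep} to choose a prime $p\ge3$ such that
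$\f L(p,n')$ is representable for all $n'\le2^m$, and put
\[\f B_m=\f L(p,p^4+1).\]
By Theorem~\ref{T:bound}, $\f B_m$ is not in $\K$. By Lemma~\ref{L:merge},
its $m$-generated subalgebras are representable. Hence $\f B_m$ satisfies
every universal sentence with at most $m$ variables that holds in $\RRA$,
and in particular every one that holds in $\K$. This proves the first
assertion.

Suppose that a finite set $\Sigma$ of sentences axiomatizes $\K$. Then
$\Sigma$ holds in the variety $\RRA$, so by compactness it follows from
finitely many equations true in $\RRA$. For large $m$, these equations hold
in $\f B_m$. Thus $\f B_m$ is in $\K$, a contradiction.
\end{proof}

The route taken in \cite{var} also shows that a finite Lyndon algebra of a
line lies in $\CRA$ only if it is representable. That fact is not needed for
the Main Theorem, and we have not reproved it. As is observed in
\cite{var}, Theorem~\ref{T:fin} applies to each of the continuum many
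varieties between $\RRA$ and $\CRA$ found in \cite{agn}. A complementary
result is due to Hodkinson \cite{ho20}: every finite set of equations true
in $\RRA$ holds in some finite, measurable, non-representable relation
algebra. His algebras lie inside $\CRA$, whereas the $\f B_m$ lie outside it.

\end{document}
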